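\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\def\Br{\mathbb R}
\def\Bz{\mathbb Z}
\def\Bq{\mathbb Q}
\def\Bc{\mathbb C}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Measurable factor maps between self-similar tilings]
{Measurable factor maps between self-similar tiling dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Curtis-Hedlund-Lyndon theorem for \emph{measurable} factor maps
between self-similar tiling systems in any dimension, provided the expansion
has no eigenvalue of Salem type. Once tilings that agree on a set of density
one are identified, every measurable factor map between two such systems with
the same expansion is continuous. If the target is weakly mixing, the
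expansions necessarily have a common power, the map is a local code, and there
are only finitely many such maps up to translation. Measurable isomorphism is
then the same as mutual local derivability of the reduced systems. An example
shows that the continuity theorem fails for self-affine tilings.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A continuous factor map between subshifts is a sliding block code
\cite{Hedlund}. Petersen \cite{Petersen} and Radin and Sadun \cite{RS} showed
that the corresponding statement for tilings is false: the position of a tile
in the image may depend on the whole of the original tiling. Holton, Radin and
Sadun \cite{HRS} then proved that self-similarity restores locality for
topological conjugacies; see also \cite{CD,CDP} for continuous factor maps.

Self-similar tiling systems are uniquely ergodic, and one would like to
classify them as measure-preserving systems too. Measurable eigenfunctions are
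known to be continuous \cite{Host,So07}, but this says nothing about weakly
mixing systems. Host and Parreau \cite{HP} proved that measurable factor maps
between suitably reduced substitution subshifts of the same constant length
are continuous, and Cabezas \cite{Cabezas} extended this to constant-shape
substitutions on $\Bz^d$. These results concern symbols sitting on a lattice,
where the small displacements responsible for Petersen's examples cannot
occur. Salo and T\"orm\"a \cite[Question 2]{ST} asked whether the theorem of
Host and Parreau extends to Pisot substitutions, or to all primitive ones.

We answer the tiling version of this question in every dimension, for all
expansions except those of Salem type. Each self-similar tiling system $Y$
with such an expansion has a canonical topological factor $\bar Y$ which is
measurably isomorphic to it. Measurable factor maps between systems with the
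same expansion are continuous on these factors (Theorem \ref{A}). If $Y$ is
weakly mixing, then $\bar Y$ is again a tiling system, and every measurable
factor map onto it from a self-similar system is a local code (Theorem
\ref{B}). For expansion by a real number $\lambda$, the only case left out is
that of a Salem number. We do not treat that case, nor the $\Bz$ actions of
substitutions of non-constant length.

The main difficulty is the phenomenon found in \cite{Petersen}. Two copies of a
large patch have images that agree at most places up to a small translation,
but the translation could vary from place to place. We show that it does not.
Applying a Galois conjugation to the positions of the tiles turns each tiling
into a H\"older function. A porosity estimate shows that, near most points,
the two functions differ appreciably at only logarithmically many scales. The
Subspace Theorem shows that so few scales are not enough to change the
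translation.

The H\"older functions come from the work of Thurston and Kenyon
\cite{Thurston,Kenyon}; in dimension one they are cocycles of the kind studied
by Bufetov \cite{Bufetov}. Our use of the Subspace Theorem is modeled on
Corvaja and Zannier's treatment of lacunary series \cite{CZ}, and the porosity
estimate is of the type in \cite{KR}. Section \ref{locked} builds on
Solomyak's overlaps \cite{So97}. In the Pisot case a quotient closely related
to $\bar Y$ was studied by Barge \cite{Barge}.

\section{Tiling systems and factor maps}\label{systems}

We write $B(u,r)$ for a closed ball in $\Br^d$, $B_r=B(0,r)$, $|A|$ for the
Lebesgue measure of $A$, and $e(t)=e^{2\pi it}$. A \emph{tile} is a labeled
compact set which is the closure of its interior. All our tilings have
\emph{finite local complexity}: up to translation there are finitely many
patches of each bounded size. Two tilings \emph{agree} on a set if the same
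tiles meet it. They are \emph{$\delta$-close} if the first agrees on
$B_{1/\delta}$ with a translate of the second by a vector of length at most
$\delta$; for small $\delta$ this vector is unique. This defines the topology,
and a \emph{tiling system} is a compact set of tilings invariant under
$y\mapsto y-u$, $u\in\Br^d$.

A continuous factor map between tiling systems is \emph{local} if there is $r$
such that tilings agreeing on $B_r$ have images agreeing on $B_1$. Two systems
are \emph{mutually locally derivable} if there is a conjugacy between them
which is local in both directions.

Let $Q$ be an expanding linear map, and let $\sigma$ be a substitution which
replaces each of finitely many prototiles $T$ by a patch of translated
prototiles with support $QT$. Let $Y$ consist of the tilings whose finite
patches all occur, up to translation, in patches $\sigma^nT$. If $\sigma$ is
primitive and the tilings in $Y$ have finite local complexity and no nonzero
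periods, we call $Y$ a \emph{self-affine} system with expansion $Q$. It is
\emph{self-similar} if $|Qu|=\lambda|u|$ for some $\lambda>1$ and all $u$.
A self-affine system is minimal and uniquely ergodic, $\sigma$ is a
homeomorphism of it with $\sigma(y-u)=\sigma y-Qu$, and each of its measurable
eigenfunctions is almost everywhere equal to a continuous one
\cite{So97,So98,So07}. Replacing $\sigma$ by a power does not change $Y$. A
\emph{measurable factor map} is a measure-preserving map which commutes almost
everywhere with each translation.

We choose the unit of length so that tiles have diameter at most $1/2$.
Choosing one tile in each $\sigma T$ and iterating gives each tile a
\emph{control point}, in the same position for translated tiles, so that the
set $\Lambda(y)$ of control points of $y$ satisfies
$Q\Lambda(y)\subset\Lambda(\sigma y)$. The set $\Lambda(y)-\Lambda(y)$ is
locally finite and independent of $y$. It generates a finitely generated group
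$\Gamma$ which spans $\Br^d$, and $Q\Gamma\subset\Gamma$. So the eigenvalues
of $Q$ are algebraic integers.

In the self-similar case, we say that an eigenvalue of $Q$ is of \emph{Salem
type} if it has a Galois conjugate of modulus $1$ but none of modulus strictly
between $1$ and $\lambda$. We call $Y$ \emph{admissible} if it is self-similar
and no eigenvalue of $Q$ is of Salem type.

Write $y\sim y'$ if the set of points at which $y$ and $y'$ fail to agree has
density zero along the balls $B_r$. This set is the union of the tiles of $y$
that are not in $y'$, so its $r$-neighborhood then has density zero for every
$r$. The \emph{reduced system} is $\bar Y=Y/{\sim}$. We use $q$ for the
quotient map and $\sigma$ for the substitution of any system under discussion.

\begin{thm}\label{A}
Let $Y$ be admissible.
\begin{enumerate}
\item The relation $\sim$ is closed, and the topological factor map
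$q:Y\to\bar Y$ is a measurable isomorphism.
\item Let $X$ be a self-similar system with the same expansion, and let
$\phi:X\to Y$ be a measurable factor map. Then there is a continuous factor
map $\bar\phi:\bar X\to\bar Y$ with $q\phi=\bar\phi q$ almost everywhere.
\end{enumerate}
Thus two admissible systems with the same expansion are measurably isomorphic
if and only if their reduced systems are topologically conjugate.
\end{thm}

\begin{thm}\label{B}
Let $Y$ be admissible and weakly mixing. Then $\bar Y$ can be realized as a
tiling system in such a way that $q$ is local. Let $X$ be any self-similar
system which has $Y$ as a measurable factor. Then:
\begin{enumerate}
\item The expansions of $X$ and $Y$ have a common positive power, and $\bar X$
can be realized as a tiling system in the same way.
\item For every measurable factor map $\phi:X\to Y$ there is a local map
$\bar\phi:\bar X\to\bar Y$ with $q\phi=\bar\phi q$ almost everywhere.
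\item Up to translation there are finitely many such $\phi$, and each has a
translate which intertwines positive powers of the substitutions.
\end{enumerate}
Thus two weakly mixing admissible systems are measurably isomorphic if and only
if their reduced systems are mutually locally derivable, and the translations
have finite index in the group of measurable automorphisms of $Y$.
\end{thm}

In Sections \ref{galois}--\ref{proofs} the system $Y$ is admissible. Unless
otherwise indicated, $C$ denotes constants depending only on $Y$.

\section{Galois conjugates of a tiling}\label{galois}

Let $h:\Gamma\to\Bc$ be a homomorphism with $hQ=\beta h$, where $|\beta|>1$.
For $y\in Y$ and $u\in\Br^d$, choose points $c_k(u)\in\Lambda(\sigma^ky)$ at
bounded distance from $Q^ku$, and put
\[
F^h_y(u)=\lim_{k\to\infty}\beta^{-k}h\bigl(c_k(u)-c_k(0)\bigr).
\]
The vectors $c_{k+1}(u)-Qc_k(u)$ lie in a finite subset of $\Gamma$, as do the
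differences between two choices of $c_k(u)$. So the limit exists, is
independent of the choices, and is bounded for $y\in Y$, $|u|\le1$. Writing
$F=F^h$, we have
\begin{equation}\label{cocycle}
\begin{gathered}
F_{y-u}(v)=F_y(u+v)-F_y(u),\qquad F_{\sigma y}(Qu)=\beta F_y(u),\\
F_y(c)-F_y(c')=h(c-c')\quad\text{for }c,c'\in\Lambda(y),
\end{gathered}
\end{equation}
and hence
\begin{equation}\label{holder}
|F_y(u)-F_y(u')|\le C_h|\beta|^{j}\quad\text{if }|u-u'|\le\lambda^j,\ j\in\Bz .
\end{equation}
The difference $F_y(u)-F_y(u')$ is determined by one tile of $y$ containing
$u$ and one containing $u'$. In particular $F_y$ depends continuously on $y$,
uniformly on compact sets. The next lemma is the argument of Thurston and
Kenyon.

\begin{lem}\label{linear}
If $h\ne0$ and $|\beta|\ge\lambda$, then $|\beta|=\lambda$ and $h$ extends to
an $\Br$-linear map $\Br^d\to\Bc$.
\end{lem}

\begin{proof}
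If $|\beta|>\lambda$, then $F_y$ has derivative zero by (\ref{holder}), so
$h=0$. If $|\beta|=\lambda$, then $F_y$ is Lipschitz and has a derivative
$\Phi$ at some point $u$. By (\ref{cocycle}),
$F_{\sigma^k(y-u)}(v)=\beta^k\Phi Q^{-k}v+o(1)$ for each $v$. The linear maps
$\beta^k\Phi Q^{-k}$ are bounded, so a subsequence gives a tiling $y'$ for
which $F_{y'}$ is linear. It coincides with $h$ on
$\Lambda(y')-\Lambda(y')$, hence on $\Gamma$.
\end{proof}

For an eigenvalue $\zeta$ of $Q$, the homomorphisms $h$ with $hQ=\zeta h$ are
the solutions of a linear system over $\Bq(\zeta)$. So they have a basis with
values in $\Bz[\zeta]$. Since $Q$ is diagonalizable, Lemma \ref{linear} gives a
basis $L_1,\dots,L_d$ of $\operatorname{Hom}_{\Br}(\Br^d,\Bc)$ with
\[
L_iQ=\zeta_iL_i,\qquad L_i\Gamma\subset\Bz[\zeta_i].
\]
For each embedding $\tau:\Bq(\zeta_i)\to\Bc$, the homomorphism $\tau L_i$ on
$\Gamma$ satisfies $(\tau L_i)Q=(\tau\zeta_i)\tau L_i$. Hence
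$|\tau\zeta_i|\le\lambda$.

Number the $L_i$ so that $\zeta_i$ has a conjugate $\beta_i=\tau_i\zeta_i$ with
$1<|\beta_i|<\lambda$ exactly when $i\le m$. From now on
\[
L=(L_i)_{i\le m},\quad F=(F^{\tau_iL_i})_{i\le m},\quad
D=\operatorname{diag}(\zeta_i)_{i\le m},\quad
\Theta=\operatorname{diag}(\beta_i)_{i\le m}.
\]
We use the maximum norm on $\Bc^m$, and we allow $m=0$. By (\ref{holder}),
$F_y(u)=o(|u|)$ as $|u|\to\infty$.

The remaining indices give eigenfunctions. Let $i>m$. By admissibility, each
conjugate of $\zeta_i$ has modulus $\lambda$ or modulus less than $1$. Let
$\xi_i:\Br^d\to\Br$ be the sum of the linear extensions of those $\tau L_i$
for which $|\tau\zeta_i|=\lambda$. Traces of algebraic integers are integers,
so there is $\vartheta<1$ such that $\xi_i(Q^k\gamma)$ is within
$O(\vartheta^k)$ of $\Bz$ for each $\gamma\in\Gamma$. Therefore
\[
f_i(y)=\lim_{k\to\infty}e\bigl(-\xi_i(Q^kc_k)\bigr),\qquad
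c_k\in\Lambda(\sigma^{-k}y)\cap B_1,
\]
converges uniformly and is independent of the choice of the $c_k$. It is
continuous, it satisfies $f_i(y-u)=e(\xi_i(u))f_i(y)$, and
\begin{equation}\label{eigen}
\bigl|f_i(\sigma^ky)-e(-\xi_i(Q^kc))\bigr|\le C\vartheta^k
\qquad(k\ge0,\ c\in\Lambda(y)\cap B_1).
\end{equation}
Let $W$ be the common kernel of the $\xi_iQ^k$ for $i>m$, $k\ge0$. By
Vandermonde's determinant, $L_i$ is a linear combination of the $\xi_iQ^k$. So
\begin{equation}\label{W}
QW=W,\qquad W\cap\ker L=\{0\}.
\end{equation}

Fix $R\ge4$ so that for all $y,y'\in Y$ there is $w\in B_{R-2}$ for which
$y-w$ and $y'$ agree on $B_1$. An \emph{offset} of a pair $(y,y')$ is a vector
$c'-c$ with $c\in\Lambda(y)\cap B_1$ and $c'\in\Lambda(y')\cap B_1$. Call the
pair \emph{flat} if $F_y=F_{y'}$ on $B_R$, and let
\[
Z=\{Ls: s\text{ is an offset of a flat pair}\}.
\]
Clearly $0\in Z$.

\begin{lem}\label{flat}
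The set $Z$ is finite, and the $i$th coordinates of its elements lie in
$\Bq(\zeta_i)$.
\end{lem}

\begin{proof}
Let $V=\{v:F_y(v)=0\text{ for all }y\in Y\}$. By (\ref{cocycle}) this is a
closed subgroup with $QV=V$. For $v\in V$ and large $k$, the vector $Q^{-k}v$
lies in its identity component. So $V$ is a linear subspace.

We first show that the offsets of flat pairs lie in finitely many cosets of
$V$. Otherwise there are flat pairs $(y_k,y_k')$, converging to a flat pair
$(y,y')$, with offsets in distinct cosets. On larger and larger balls $y_k$
agrees with $y-a_k$ and $y_k'$ with $y'-a_k'$, where $a_k,a_k'\to0$. Along a
subsequence the offsets are $s+v_k$, with $s$ fixed and $v_k=a_k-a_k'$. For
large $k$, flatness of both pairs shows that $F_y(u+a_k)-F_y(u+a_k')$ is
constant for $u\in B_{R-1}$. Thus $F_{y-w}(v_k)$ is constant for
$w\in B_{R-2}$. By the choice of $R$, $F_{y''}(v_k)$ has the same value $a$
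for all $y''\in Y$. Then $F_y(nv_k)=na$ for all $n$, and sublinear growth gives
$a=0$. So $v_k\in V$, a contradiction.

Next we show that $V\subset\ker L$. Fix $y$, and choose $c(v)\in\Lambda(y)$
within distance $1$ of $v$. For $v\in V$ the pair $(y,y-v)$ is flat, with
offset $c(v)-v-c(0)$. So the points $c(v)$, $v\in V$, lie in finitely many
cosets of $V$. Suppose that $L_iv\ne0$ for some $v\in V$ and $i\le m$. Then two
of the points $c(nv)$, $n\in\Bz$, differ by a vector $\gamma\in V$ with
$L_i\gamma\ne0$. The function $F_y$ has the same value at these two control
points, so $\tau_iL_i\gamma=0$ by (\ref{cocycle}). This is impossible, and
hence $Z$ is finite.

Finally, if $s$ is an offset of a flat pair, the image of this pair under
$\sigma^k$ is flat and has an offset in $Q^ks+\Gamma$. Since $Z$ is finite,
there are $k\ne k'$ with $(\zeta_i^k-\zeta_i^{k'})L_is\in\Bz[\zeta_i]$.
\end{proof}

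Now take any pair $(y,y')$ and put $G=F_y-F_{y'}$. For $u\in\Br^d$ and
$j\in\Bz$, let $s_j(u)$ be any offset of $\sigma^{-j}(y-u,y'-u)$. There is a
finite set $\Delta_0\subset\Gamma$, containing $0$ and depending only on $Y$,
such that
\begin{equation}\label{digits}
\begin{split}
s_{j-1}(u)-Qs_j(u)&\in\Delta_0,\\
s_j(u)-s_j(u')&\in\Delta_0\quad\text{if }|u-u'|\le2\lambda^{j+1}.
\end{split}
\end{equation}
Choose $\kappa>0$ so that every nonzero element of the finite set
$L\Delta_0+DZ-Z$ has norm greater than $(1+\lambda)\kappa$. By compactness
there is $\rho>0$ such that, whenever $s$ is an offset of a pair whose
functions $F$ differ by at most $\rho$ on $B_R$, the point $Ls$ is within
$\kappa$ of $Z$. Say that level $j$ is \emph{quiet} at $u$ if
$\sigma^{-j}(y-u,y'-u)$ is such a pair, that is, if
\begin{equation}\label{quiet}
|\Theta^{-j}(G(v)-G(u))|\le\rho\quad\text{for all }v\in B(u,R\lambda^j).
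\end{equation}
In that case put $r_j(u)=Ls_j(u)-z$, with $z\in Z$ chosen so that
$|r_j(u)|\le\kappa$; necessarily $z=0$ if $|Ls_j(u)|\le\kappa$. At the other
levels put $r_j(u)=Ls_j(u)$. The $r_j(u)$ are uniformly bounded, and
$r_{j-1}(u)-Dr_j(u)\in L\Delta_0+DZ-Z$. Hence
\begin{equation}\label{residual}
r_{j-1}(u)=Dr_j(u)\quad\text{if levels $j-1$ and $j$ are quiet at }u.
\end{equation}

\section{Locked pairs}\label{locked}

Choose $\epsilon_0>0$ so small that for $|v|\le\epsilon_0$,
\begin{equation}\label{small}
|e(\xi_i(Q^kv))-1|\le4\epsilon_0\ \text{ for all }i>m,\ k\ge0
\quad\Longrightarrow\quad v\in W.
\end{equation}
To see that this is possible, note that the sequence $\xi_i(Q^kv)$ satisfies a
fixed linear recurrence, starts near $0$, and stays near $\Bz$. By induction
its nearest integer is always $0$. So it is a bounded linear combination of
exponentials of modulus $\lambda$, and it vanishes.

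Say that $(y,y')$ is \emph{in phase} if
\[
|f_i(\sigma^ky)-f_i(\sigma^ky')|\le\epsilon_0\quad\text{for all }i>m,\ k\ge0 .
\]
This is a closed condition. It is preserved by $\sigma$, by translating both
tilings together, and by translating one of them by an element of $W$.

Let $\mathcal S$ be the set of those offsets $s$ of pairs in phase for which
$Ls\in Z$. \emph{This set is finite.} Indeed, by (\ref{eigen}) there is $k_0$
such that $|e(\xi_i(Q^ks))-1|\le2\epsilon_0$ for $s\in\mathcal S$ and
$k\ge k_0$. If $s,s'\in\mathcal S$ satisfy $Ls=Ls'$ and
$|s-s'|\le\epsilon_0\lambda^{-k_0}$, then (\ref{small}), applied to
$Q^{k_0}(s-s')$, and (\ref{W}) give $s=s'$. Since $\mathcal S$ is bounded and
$Z$ is finite, the assertion follows.

Say that $y$ and $y'$ \emph{merge} at $u$ if $\sigma^ky$ and $\sigma^ky'$
agree at $Q^ku$ for some $k\ge0$, and hence for all larger $k$. For fixed $u$
this is an equivalence relation, and it depends only on the tiles containing
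$u$. The set $M(y,y')$ of such $u$ is open,
$M(\sigma y,\sigma y')=QM(y,y')$, and $F_y-F_{y'}$ is constant on $M(y,y')$.
Call a pair \emph{locked} if it is in phase and merges at almost every point
of $B_R$. The image of a locked pair under $\sigma$ is locked.

\begin{lem}\label{lock}
\begin{enumerate}
\item Offsets of locked pairs lie in $\mathcal S$, and the locked pairs form a
closed set.
\item There are numbers $\omega(k)\to0$ such that, if $(y,y')$ is locked, then
$\sigma^ky$ and $\sigma^ky'$ agree on all but a proportion $\omega(k)$ of
$B_{\lambda^k}$.
\item There is $\epsilon_1>0$ such that every pair in phase with
$|B_{2R}\setminus M(y,y')|\le\epsilon_1$ is locked.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A locked pair is flat, by continuity of $F_y-F_{y'}$, so its offsets are in
$\mathcal S$. Suppose that locked pairs $(y_k,y_k')$ converge to $(y,y')$, and
take $a_k,a_k'$ as in the proof of Lemma \ref{flat}. Since $\mathcal S$ is
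finite, $a_k=a_k'$ for large $k$. So $y$ and $y'$ merge almost everywhere on
each $B(a_k,R)$, and hence on $B_R$.

(2) Suppose that a pair has an offset $c'-c\in\mathcal S$. By finite local
complexity, the pair of patches that $y-c$ and $y'-c$ have on a given ball is
one of finitely many. For a locked pair $B_1\subset B(c,2)\subset B_R$, and we
apply monotone convergence to each of the possibilities on $B(c,2)$.

(3) Write $M=M(y,y')$. By the Hardy--Littlewood maximal inequality there is
$u\in B_1$ with $|B(u,r)\setminus M|\le C\epsilon_1r^d$ for all $r\le R+1$. So,
for small $\epsilon_1$ and every $j\le0$, each point of $B(u,R\lambda^j)$ is
within $C\epsilon_1^{1/d}\lambda^j$ of $M$. Since $G$ is constant on $M$,
(\ref{holder}) shows that all levels $j\le0$ are quiet at $u$ if $\epsilon_1$
is small. By (\ref{residual}) the sequence $D^kr_0(u)=r_{-k}(u)$ is bounded, so
$r_0(u)=0$ and $s_0(u)\in\mathcal S$. As in (2), there is then a control point
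$c\in B_2$ of $y$ for which $|B(c,R+2)\setminus M|$ is one of finitely many
numbers. This number is at most $\epsilon_1$, so it is zero if $\epsilon_1$ is
small. Finally, $B_R\subset B(c,R+2)$.
\end{proof}

\begin{prop}\label{reduced}
We have $y\sim y'$ if and only if $\sigma^{-n}(y,y')$ is locked for all large
$n$, or equivalently for all $n\in\Bz$. Thus $\sim$ is closed and invariant
under $\sigma^{\pm1}$. Moreover, $q$ is a measurable isomorphism.
\end{prop}

\begin{proof}
If these pairs are locked, then $y\sim y'$ by Lemma \ref{lock}(2). Conversely,
let $y\sim y'$. The two tilings agree on arbitrarily large balls, and
$|f_i(\sigma^ky)-f_i(\sigma^ky')|$ is unchanged when both are translated, so it
is zero for every $k\in\Bz$. Lemma \ref{lock}(3) now applies to
$\sigma^{-n}(y,y')$ for all large $n$.

The relatively independent self-joining of $Y$ over $\bar Y$ is an invariant
measure carried by $\sim$. Averaging over large balls shows that it gives
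measure zero to the pairs which fail to agree on $B_r$, for each $r$. So it is
carried by the diagonal, and $q$ is a measurable isomorphism.
\end{proof}

This proves Theorem \ref{A}(1).

\section{Tilings that are close on average}\label{average}

We use the following consequence of the Subspace Theorem, a special case of
\cite[Theorem 2]{Evertse}. Let $K\subset\Bc$ be a number field, and let $S$ be
a finite set of primes of $K$. For a nonzero algebraic integer $w\in K$, let
$N_S(w)$ be the norm of the part of the ideal $(w)$ prime to $S$, and let
$\|w\|$ be the largest modulus of a conjugate of $w$. For every $l\ge1$ and
$\epsilon>0$ there is $c>0$ such that
\begin{equation}\label{evertse}
|w_1+\dots+w_l|\ge c\,
\frac{\max_i|w_i|}{\prod_iN_S(w_i)}\,\bigl(\max_i\|w_i\|\bigr)^{-\epsilon}
\end{equation}
whenever $w_1,\dots,w_l$ are algebraic integers of $K$ with no vanishing
nonempty subsum.

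\begin{lem}\label{sparse}
Let $\zeta$ be an algebraic integer with $|\zeta|=\lambda>1$, let
$\Delta\subset\Bq(\zeta)$ be finite, and let $A,C_0>0$. For all sufficiently
large $T$ the following holds. If
\[
x_0\in\Delta,\qquad x_j-\zeta x_{j-1}\in\Delta\ \ (1\le j\le T),\qquad
0<|x_j|\le C_0\ \ (0\le j\le T),
\]
then $x_j\ne\zeta x_{j-1}$ for more than $A\log T$ values of $j$.
\end{lem}

\begin{proof}
Clearing denominators, we may assume that $\Delta$ consists of algebraic
integers. Put $e_j=x_j-\zeta x_{j-1}$, and call $j$ a jump if $e_j\ne0$. Let
$p$ be the degree of $\zeta$ and $S$ the set of primes dividing it. Choose
$b>1$, depending only on $\zeta$ and $\Delta$, with $\|\zeta\|\le b$,
$\|e_j\|\le b$ and $\|x_j\|\le b^j$ for $j\ge1$. The norm of $x_j$ is a nonzero
integer, so
\[
N_S(x_j)\le b^{pj},\qquad |x_j|\ge b^{-pj}.
\]
Fix an even integer $H\ge4$ with $\lambda^{H/2-1}\ge b^{2p}$, and an integer
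$k\ge3A\log H$.

Suppose that $T$ is large and there are at most $A\log T$ jumps. At least
$\log T/(3\log H)$ of the intervals $(H^a,H^{a+1}]$ lie in $[\sqrt T,T]$. So
one of them, say $(t,Ht]$, contains at most $k$ jumps. Then there is
$n\ge Ht/2$ such that $n+1,\dots,n+g$ are not jumps, where $g\ge t/(k+1)$ and
$n+g\le Ht$. Consequently
\begin{equation}\label{upper}
|x_n|\le C_0\lambda^{-t/(k+1)} .
\end{equation}

On the other hand,
\[
x_n=\zeta^{n-t}x_t+\sum_{t<j\le n}e_j\zeta^{n-j}
\]
is a sum of at most $k+1$ nonzero terms $w_i$, each with $\|w_i\|\le b^{Ht}$.
Delete a maximal vanishing subsum. Something remains, since $x_n\ne0$, and it
has no vanishing subsum. For the remaining terms the fraction in
(\ref{evertse}) is bounded below independently of $T$. Indeed, the terms
$e_j\zeta^{n-j}$ have bounded $N_S$ and modulus bounded below, while the first
term has $N_S$ at most $b^{pt}$ and modulus at least
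$\lambda^{(H/2-1)t}b^{-pt}\ge b^{pt}$. Taking $\epsilon$ with
$b^{\epsilon H}=\lambda^{1/(2k+2)}$, we get
$|x_n|\ge c\lambda^{-t/(2k+2)}$ with $c>0$ independent of $T$. As
$t\ge\sqrt T$, this contradicts (\ref{upper}).
\end{proof}

\begin{lem}\label{porous}
For each $\alpha\in(0,1)$ there are $C_1,c_1>0$ with the following property.
Let $E$ be a measurable subset of a ball of radius $\lambda^t$. Suppose that
for each $u\in E$ there are at least $k$ integers $j\le t$ such that
$B(u,R\lambda^j)$ contains a point at distance at least $\alpha\lambda^j$ from
$E$. Then $|E|\le C_1e^{-c_1k}\lambda^{td}$.
\end{lem}

\begin{proof}
Here constants may depend on $\alpha$, and we may assume $|E|>0$. For $j\le t$
let
\[
O_j=\{v:\alpha\lambda^j/2\le\operatorname{dist}(v,E)\le(R+1)\lambda^j\}.
\]
These sets have bounded overlap and lie in a ball $B\supset E$ of radius
$(R+2)\lambda^t$. Let $A_j$ be the self-adjoint operator of averaging over
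balls of radius $(R+1)\lambda^j$. At each point of $E$, the function
$A_j1_{O_j}$ exceeds a constant $c>0$ for at least $k$ values of $j$. By the
maximal inequality,
\[
\begin{split}
ck|E|&\le\sum_j\int_EA_j1_{O_j}=\sum_j\int_{O_j}A_j1_E
\le C\int_B\sup_jA_j1_E\\
&\le C\int_0^1\min\Bigl(|B|,\frac{|E|}{s}\Bigr)\,ds
=C|E|\Bigl(1+\log\frac{|B|}{|E|}\Bigr).
\end{split}
\]
Dividing by $|E|$ gives the result.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{key}
There is $\delta>0$ with the following property. Let $n\ge0$, let
$\sigma^{-n}(y,y')$ be in phase, and suppose that $y-u$ and $y'-u$ are
$\delta$-close for all $u\in B_{2R\lambda^n}$ outside a set of measure at most
$\delta\lambda^{nd}$. Then $\sigma^{-n}(y,y'-\eta)$ is locked for some $\eta$
with $|\eta|\le\delta$.
\end{prop}

\begin{proof}
By (\ref{holder}) there is $\alpha\in(0,1)$, depending only on $Y$, such that
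\begin{equation}\label{alpha}
|\Theta^{-j}(G(v)-G(v'))|\le\rho/2\quad\text{if }|v-v'|\le\alpha\lambda^j .
\end{equation}
Take $c_1$ from Lemma \ref{porous} and put $A=2/c_1$. We will choose a large
integer $\ell$ and then a small $\delta$, both depending only on $Y$.

Let $U$ be the set of $u\in B_{2R\lambda^n}$ for which $y-u$ and $y'-u$ are
$\delta$-close. For $u\in U$ let $\eta(u)\in B_\delta$ be the vector such that
$y-u$ and $y'-u-\eta(u)$ agree on $B_{1/\delta}$. For small $\delta$ this last
pair is in phase, and so is $(y-u,y'-u)$. Hence $\eta(u)\in W$, by
(\ref{small}). Also, if $\delta$ is small in terms of $\ell$, the levels
$0,\dots,\ell$ are quiet at $u$, and we may take $s_0(u)=\eta(u)$, so that
$r_0(u)=L\eta(u)$.

Let $\nu_u(j)$ be the number of levels in $[0,j]$ which are not quiet at $u$.
For $t\ge\ell$, call $u\in U$ \emph{$t$-sparse} if $\nu_u(j)\le A\log j$ for
$\ell\le j\le t$. Every point of $U$ is $\ell$-sparse.

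\emph{We claim that if $u,u'$ are $t$-sparse and $|u-u'|\le2\lambda^{t+1}$,
then $\eta(u)=\eta(u')$.} Otherwise $L_i\eta(u)\ne L_i\eta(u')$ for some
$i\le m$, by (\ref{W}). Let $x_j$ be the $i$th coordinate of
$r_j(u)-r_j(u')$. These numbers are uniformly bounded. By (\ref{digits}) and
Lemma \ref{flat}, $x_t$ and all the $x_{j-1}-\zeta_ix_j$ lie in a finite set
$\Delta\subset\Bq(\zeta_i)$ depending only on $Y$. Let $T\le t$ be the largest
integer such that $x_0,\dots,x_T$ are all nonzero. By (\ref{residual}),
$T\ge\ell$. Either $T=t$ or $x_{T+1}=0$, and in both cases $x_T\in\Delta$.
Again by (\ref{residual}), the number of $j\in[1,T]$ with
$x_{j-1}\ne\zeta_ix_j$ is at most $2\nu_u(T)+2\nu_{u'}(T)\le4A\log T$. For
large $\ell$ this contradicts Lemma \ref{sparse}, applied to
$x_T,x_{T-1},\dots,x_0$. The claim is proved.

Let $n'$ be the least integer with $n'\ge\ell$ and
$\lambda^{n'}\ge2R\lambda^n$. Fix $t$ with $\ell<t\le n'$ and a ball of radius
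$\lambda^t$. Let $E$ be the set of points of this ball which are
$(t-1)$-sparse but not $t$-sparse. By the claim, $\eta(u)$ has a constant value
$\eta'$ on $E$. So $F_y-F_{y'-\eta'}$ is constant on $E$, and the oscillation
of $G$ on $E$ is at most $C$. If $\ell$ is large, it follows that
\[
|\Theta^{-j}(G(u')-G(u))|\le\rho/2\qquad(u,u'\in E,\ j>\ell).
\]
Each $u\in E$ has more than $A\log t$ levels $j\in(\ell,t]$ which are not
quiet. For each of them there is $v\in B(u,R\lambda^j)$ violating
(\ref{quiet}). By the last inequality and (\ref{alpha}),
$\operatorname{dist}(v,E)\ge\alpha\lambda^j$. Lemma \ref{porous} now gives
$|E|\le Ct^{-2}\lambda^{td}$.

We can cover $B_{2R\lambda^n}$ by $C\lambda^{(n-t)d}$ balls of radius
$\lambda^t$. Summing over these balls and over $t$, we find that the points of
$U$ which are not $n'$-sparse have measure at most $C\lambda^{nd}/\ell$. By the
claim, $\eta(u)$ has a single value $\eta\in W$ on the rest of $U$, and $y$
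and $y'-\eta$ agree there. Thus $\sigma^{-n}(y,y'-\eta)$ is in phase and merges
on $B_{2R}$ outside a set of measure at most $\delta+C/\ell$. We may take this
to be less than $\epsilon_1$, and Lemma \ref{lock}(3) finishes the proof.
\end{proof}

\section{Proofs of the theorems}\label{proofs}

Let $X$ be any self-similar system and $\phi:X\to Y$ a measurable factor map.
Let $\Omega\subset X\times Y$ be the support of the joining carried by the
graph of $\phi$. It is compact and invariant, and it projects onto $X$. Take
$\delta$ from Proposition \ref{key}.

\begin{lem}\label{generic}
For each $R_2>0$ there are a point $(x^*,y^*)$ with dense orbit in $\Omega$, an
integer $n_0$, and a finite set $\Phi\subset\Br^d$ with the following
property. Suppose that $n\ge n_0$, that $|u|,|u'|\le R_2\lambda^{n+1}$, that
$x^*-u$ and $x^*-u'$ agree on $B_{3R\lambda^n}$, and that
$\sigma^{-n}(y^*-u,y^*-u')$ is in phase. Then there is $\eta\in B_\delta$ such
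that
\[
\sigma^{-n}(y^*-u,\,y^*-u'-\eta)\text{ is locked}\qquad\text{and}\qquad
Q^{-n}(u'-u+\eta)\in\Phi .
\]
\end{lem}

\begin{proof}
By Lusin's theorem, $\phi$ is continuous on a compact set $K\subset X$ whose
complement has measure less than $\delta/(2|B_{R_2\lambda+2R}|)$. By Fubini's
theorem and the ergodic theorem, we can choose $x^*$ and $y^*=\phi x^*$ so that
$(x^*,y^*)$ has dense orbit in $\Omega$, so that $\phi(x^*-w)=y^*-w$ for almost
all $w$, and so that for all large $n$
\[
|\{w\in B_{(R_2\lambda+2R)\lambda^n}:x^*-w\notin K\}|\le\delta\lambda^{nd}/2 .
\]
For $v\in B_{2R\lambda^n}$, the tilings $x^*-u-v$ and $x^*-u'-v$ agree on
$B_{R\lambda^n}$. If $n$ is large and both are in $K$, their images are
$\delta$-close. So Proposition \ref{key} applies to $(y^*-u,y^*-u')$ and gives
$\eta$. An offset of the resulting locked pair lies in $\mathcal S$. It has
the form $c'-c-Q^{-n}(u'-u+\eta)$, where $c,c'\in\Lambda(\sigma^{-n}y^*)$ are
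at bounded distance. This leaves finitely many possibilities for
$Q^{-n}(u'-u+\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(2)]
For $i>m$, the function $f_i\circ\phi$ is a measurable eigenfunction of $X$.
So there is a continuous $g_i$ on $X$ with $|g_i|=1$ and
$g_i(x-u)=e(\xi_i(u))g_i(x)$. Choose $R_1\ge3R$ so that
$|g_i(x)-g_i(x')|\le\epsilon_0$ whenever $x$ and $x'$ agree on $B_{R_1}$.
Choose $R_2$ so that for all $x,x'\in X$ there is $v\in B_{R_2}$ for which
$x-v$ and $x'$ agree on $B_{R_1}$. Now apply Lemma \ref{generic}.

Call $u$ and $u'$ \emph{$n$-matched} if $\sigma^{-n}(x^*-u)$ and
$\sigma^{-n}(x^*-u')$ agree on $B_{R_1}$. They are then $j$-matched for all
$j\le n$. Moreover $\sigma^{-n}(y^*-u,y^*-u')$ is in phase, because
\[
\frac{f_i(\sigma^{-j}(y^*-u))}{f_i(\sigma^{-j}(y^*-u'))}
=e\bigl(\xi_i(Q^{-j}(u-u'))\bigr)
=\frac{g_i(\sigma^{-j}(x^*-u))}{g_i(\sigma^{-j}(x^*-u'))}.
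\]
We show that, after increasing $n_0$, this pair is locked whenever $n\ge n_0$.

Suppose first that $|u|,|u'|\le R_2\lambda^{n+1}$, and take $\eta$ from Lemma
\ref{generic}. The vector $Q^{-n}(u'-u)$ is a bounded difference of control
points of $\sigma^{-n}x^*$. So $Q^{-n}\eta$ lies in a fixed finite set. Its
length is at most $\delta\lambda^{-n}$, so $\eta=0$ if $n_0$ is large.

For general $u,u'$ and each $j\ge n$, choose $u_j\in B_{R_2\lambda^j}$ which
is $j$-matched with $u$, taking $u_j=u$ for large $j$. Choose $u_j'$ in the
same way. The case just treated applies to $u_j,u_{j+1}$ and to
$u_j',u_{j+1}'$ at level $j$, and to $u_n,u_n'$ at level $n$. Merging is
transitive, so $y^*-u$ and $y^*-u'$ merge almost everywhere on
$B_{R\lambda^n}$, as required.

Any $(x,y)\in\Omega$ is a limit of pairs $(x^*-u_k,y^*-u_k)$. Changing $u_k$ by
$o(1)$, we can make $\sigma^{-n}(x^*-u_k)$ agree with $\sigma^{-n}x$ on
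$B_{R_1}$. Since the locked pairs form a closed set, for all
$(x,y),(x',y')\in\Omega$ and $n\ge n_0$ we obtain
\begin{equation}\label{P}
\sigma^{-n}x,\ \sigma^{-n}x'\text{ agree on }B_{R_1}\quad\Longrightarrow\quad
\sigma^{-n}(y,y')\text{ is locked}.
\end{equation}

Suppose that in addition $x\sim x'$. Then $\sigma^{-n}x\sim\sigma^{-n}x'$, by
Proposition \ref{reduced} for $X$. By (\ref{P}), $\sigma^{-n}(y-u,y'-u)$ is
locked for $u$ in a set of density one. Averaging Lemma \ref{lock}(2) over $u$
shows that $y$ and $y'$ agree outside a set of upper density at most
$\omega(n)$. Letting $n\to\infty$ gives $y\sim y'$.

So the image of $\Omega$ in $\bar X\times\bar Y$ is the graph of a map
$\bar\phi$. The graph is compact and invariant, so $\bar\phi$ is continuous and
commutes with translations. It is onto by minimality, and
$q\phi=\bar\phi q$ almost everywhere by the definition of $\Omega$.

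If $\phi$ is invertible, the maps induced by $\phi$ and $\phi^{-1}$ are inverse
to each other almost everywhere, hence everywhere. Conversely, a conjugacy of
the reduced systems preserves their unique invariant measures. This gives the
last assertion of Theorem \ref{A}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Since $Y$ has no nonconstant eigenfunctions, $m=d$. This is all that we use.
Every pair is now in phase, so being locked is an equivalence relation which
depends only on the tiles meeting $B_R$. Also $y\sim y'$ exactly when $y$ and
$y'$ merge almost everywhere.

\emph{The reduced tilings.} Choose $y_1,\dots,y_p\in Y$ representing all the
patches on $B_R$ of tilings with a control point at $0$. Let $\bar\Lambda(y)$
be the set of $u$ for which $(y-u,y_i)$ is locked for some $i$, and label $u$
by the set of these $i$. By Lemma \ref{lock}(1),
\[
\Lambda(y)\subset\bar\Lambda(y)\subset\Lambda(y)+\mathcal S .
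\]
So the labeled Voronoi tiling of $\bar\Lambda(y)$ has finite local complexity
and is a local function of $y$. If $y$ and $y'$ merge almost everywhere on
$B_{r+R}$, their labeled sets coincide on $B_r$. If the labeled sets coincide
on $B_r$, then $y$ and $y'$ merge almost everywhere on $B_{r-1}$. Hence the
fibers of this local map are the classes of $\sim$, and we identify its image
with $\bar Y$.

\emph{The expansions.} Let $X$ have expansion $Q_X$, with ratio $\lambda_X$.
Choose $x_0\in X$ and a basis $\gamma_1,\dots,\gamma_d$ of $\Br^d$ such that
each $x_0-\gamma_i$ agrees with $x_0$ on $B_{3R}$. By minimality there is
$R_2$ such that for every $x\in X$ one can find $v$ with
$|v|,|v+\gamma_i|\le R_2$ for which each $x-v-\gamma_i$ agrees with $x-v$ on
$B_{3R}$. Apply Lemma \ref{generic} with this $R_2$, and let $v_k$ be such a
vector for $x=\sigma^{-k}x^*$. Define $n(k)$ by
$\lambda^{n(k)}\le\lambda_X^k<\lambda^{n(k)+1}$. Taking $u=Q_X^kv_k$ and
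$u'=u+Q_X^k\gamma_i$ in the lemma, we see that the matrices
\[
P_k=Q^{-n(k)}Q_X^k
\]
have only finitely many limit points as $k\to\infty$. The number
$\log_\lambda\|P_k\|$ is the fractional part of $k\log_\lambda\lambda_X$, so
$\lambda^a=\lambda_X^b$ for some positive integers $a,b$. The maps
$O=\lambda^{-a}Q^a$ and $O_X=\lambda^{-a}Q_X^b$ are orthogonal, and
$P_{bk}=O^{-k}O_X^k$. By recurrence in a compact group, each $P_{bk}$ is a limit
point of the sequence. So two of them coincide, and $O^k=O_X^k$ for some
$k\ge1$. Passing to powers of the substitutions, we may assume that $Q_X=Q$.
Then $m=d$ for $X$ as well, which proves (1).

\emph{Finiteness.} By Theorem \ref{A}, measurable factor maps $X\to Y$
correspond to continuous factor maps $\psi:X\to\bar Y$. Say that $\psi$ has
\emph{range} $r$ if representatives of $\psi x$ and $\psi x'$ are locked
whenever $x$ and $x'$ agree on $B_r$. We may take $R_1=3R$ in (\ref{P}), so for
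every $\psi$ the map $\sigma^{-n}\psi\sigma^n$ has range $3R$ for all large $n$.

Up to translation there are finitely many maps of range $3R$. Indeed, choose
$r$ so that every $x\in X$ agrees on $B_{3R+1}$ with some $x_0-v$, $v\in B_r$.
After a translation of length at most $1$, such a map $\psi$ has range $3R+1$,
and $\psi x_0$ has a representative with a control point at $0$. There are
finitely many possibilities for the patch of this representative on $B_{r+R}$.
The patch determines $\psi x$ up to locking for every $x$, and therefore
determines $\psi$.

The operation $\psi\mapsto\sigma^{-1}\psi\sigma$ permutes the translation
classes of factor maps, and its high powers carry any finite set of classes
into this fixed finite set. So there are finitely many classes. For each $\psi$
we therefore have $\sigma^{-k}\psi\sigma^k=\psi-v$ for some $k\ge1$ and
$v\in\Br^d$. If $w=v+Q^{-k}w$, then $\psi-w$ commutes with $\sigma^k$. This
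proves (3).

\emph{Locality.} We may assume that $\psi$ commutes with $\sigma^k$, so that it
has range $3R$. Let $y,y'$ represent $\psi x,\psi x'$, and suppose that $x$ and
$x'$ merge at $u$. For large $j$, the tilings $\sigma^{kj}(x-u)$ and
$\sigma^{kj}(x'-u)$ agree on $B_{3R}$. So $\sigma^{kj}(y-u,y'-u)$ is locked, and
$y$ and $y'$ merge almost everywhere near $u$. Thus
$M(x,x')\setminus M(y,y')$ has measure zero. By the description of the reduced
tilings above, $\bar\phi$ is local. This proves (2), and the remaining
assertions follow as for Theorem \ref{A}.
\end{proof}

\section{Examples}\label{examples}

\subsection{Example 1}
Let $\zeta$ be a nonreal algebraic integer, of modulus greater than $1$, whose
conjugates other than $\zeta$ and $\bar\zeta$ have modulus less than $|\zeta|$.
Kenyon \cite{Kenyon} constructed self-similar tilings of the plane with
expansion $\zeta$. If one of these other conjugates lies outside the unit
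circle, every self-similar system with expansion $\zeta$ is admissible and,
by \cite{So97}, weakly mixing. So Theorem \ref{B} applies to all of them.

\subsection{Example 2}
The passage to reduced systems cannot be omitted. The self-similar Fibonacci
system is measurably isomorphic to a linear flow on a $2$-torus, so it has
uncountably many measurable automorphisms modulo translations. Its topological
automorphisms are local \cite{HRS}, so there are only countably many of them
modulo translations. This also shows that Theorem \ref{B}(3) needs the
hypothesis of weak mixing.

\subsection{Example 3}
Finally, Theorem \ref{A} fails for self-affine systems, even when the
eigenvalues of $Q$ are integers. We construct a system $Y$ with
$Q=\operatorname{diag}(4,2)$ which has \emph{no} measurably isomorphic
topological factor on which all measurable automorphisms are continuous.

Let $Y_1$ and $Y_2$ be the systems of tilings of $\Br$ by unit intervals given
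by
\[
a\mapsto aaab,\quad b\mapsto abbb\qquad\text{and}\qquad
0\mapsto01,\quad1\mapsto00 .
\]
For $n\in\Bz$, a supertile of level $n$ of a tiling $w$ is a tile of
$\sigma^{-n}w$ rescaled by the $n$th power of the expansion. For $w\in Y_1$,
let $F_w$ be the continuous function with $F_w(0)=0$ whose increment across a
supertile of level $n$ is $2^n$ for type $a$ and $-2^n$ for type $b$. Put
$\theta=\sum_{j\ge1}2^{-j!}$. For $w\in Y_1$ and $z\in Y_2$, let $[w,z]$ be the
image of the product tiling $w\times z$ under
$(s,t)\mapsto(s,t+\theta F_w(s))$. Since $F_{\sigma w}(4s)=2F_w(s)$, these
tilings form a self-affine system $Y\cong Y_1\times Y_2$ with four prototiles.
Its invariant measure is the product measure, and
\[
[w,z]-(s,t)=[\,w-s,\ z-t+\theta F_w(s)\,].
\]

The two types of supertile of level $n\ge0$ in $Y_2$ differ in just one tile.
So the translations of $Y_2$ by numbers $t_k$ converge to the identity in
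measure whenever $t_k\in2^{m_k}\Bz+o(1)$ with $m_k\to\infty$. This applies to
$t_k=\theta2^{(k+1)!}-1$.

Put $n_k=2\cdot k!$. The words $aaab$ and $abbb$ coincide in two of four
places. So with probability at least $1-2^{-k}$, the tilings $w$ and
$w-4^{n_k}$ have the same supertile of level $n_k-k$ at the origin. In that
case $F_w(4^{n_k})$ is a sum of $4^k$ terms $\pm2^{n_k-k}$, and therefore
$\theta F_w(4^{n_k})\in2^{k!-k}\Bz+o(1)$, uniformly in $w$. It follows that the
translations of $Y$ by
\begin{equation}\label{rigid}
(4^{n_k},0)\qquad\text{and}\qquad(0,\ \theta2^{(k+1)!}-1)
\end{equation}
converge to the identity in measure.

Suppose that $p:Y\to Y'$ is a topological factor map and a measurable
isomorphism, and that all measurable automorphisms are continuous on $Y'$. The
natural map from the topological to the measurable automorphism group of $Y'$
is then a continuous bijective homomorphism of Polish groups, hence a
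homeomorphism. So the translations (\ref{rigid}) converge to the identity
\emph{uniformly} on $Y'$.

Define intervals $I_0=[0,1]\subset I_1\subset\cdots$ by making $I_n$ the second
quarter of $I_{n+1}$ if $n=j!-1$ for some $j\ge2$, and the third quarter
otherwise. They exhaust $\Br$. Let $w$ and $w'$ be the tilings in which every
$I_n$ is a supertile of type $a$ and of type $b$, respectively. Since $n_k$ is
even, $I_{n_k}+4^{n_k}$ is the last quarter of $I_{n_k+1}$, and it has type $b$
in both tilings. Adding up the increments gives, for $k\ge2$,
\[
F_w(4^{n_k})-F_{w'}(4^{n_k})=g_k,\qquad\text{where }g_k=\sum_{j=1}^k2^{j!}.
\]
So the distance between $[w,z]-(4^{n_k},0)$ and
$[w',z+\theta g_k]-(4^{n_k},0)$ tends to zero. Uniform convergence of the first
sequence in (\ref{rigid}) gives $p[w',z+\theta g_k]\to p[w,z]$. Since
$g_{k+1}-g_k=2^{(k+1)!}$, uniform convergence of the second shows that $p[w,z]$
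is fixed by the translation $(0,1)$. By minimality this translation is the
identity on $Y'$. But it has no fixed points in $Y$, so $p$ cannot be a
measurable isomorphism.

\end{document}
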